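\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}

\title[A short proof of the finiteness of log abundant pairs]{A short proof of the finiteness of log abundant pairs in the log MMP with scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rd}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\begin{abstract}
Hashizume proved that a log MMP with scaling of an ample divisor ends with a good minimal model if it meets a log abundant pair sufficiently late. We give a short proof of this theorem in its original generality. The main tool is a rigidity lemma for nef log canonical divisors.
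\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

All varieties are defined over $\mathbb{C}$.

A klt pair with pseudo-effective and abundant log canonical divisor has a good minimal model (\cite{bchm}, \cite{lai}, \cite{gl}). For lc pairs the natural hypothesis is log abundance, which also asks for abundance on every lc center. A step of the log MMP can destroy this property, so the klt statement does not carry over directly. Hashizume found the following substitute, which unifies the termination theorems of \cite{bir12}, \cite{hx13}, \cite{has19} and \cite{hh}. Our purpose is to give it a simpler proof.

\begin{thm}[{\cite[Theorem 1.1]{has}}; see Theorem \ref{thm-dichotomy}]\label{thm-main}
Let $X\to Z$ be a projective morphism between normal quasi-projective varieties. Let $(X,\Delta)$ be a $\Q$-factorial dlt pair with $K_X+\Delta$ pseudo-effective over $Z$. Let $A$ be an $\R$-divisor, ample over $Z$, for which $(X,\Delta+A)$ is lc and $K_X+\Delta+A$ is nef over $Z$. There is an integer $l\geq0$, depending only on these data, such that every $(K_X+\Delta)$-MMP over $Z$ with scaling of $A$
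$$(X,\Delta)=(X_0,\Delta_0)\dashrightarrow(X_1,\Delta_1)\dashrightarrow\cdots$$
in which some $(X_i,\Delta_i)$ with $i\geq l$ is log abundant over $Z$ ends with a good minimal model of $(X,\Delta)$ over $Z$.
\end{thm}

The simplification comes from the next statement. In it, divisors on birational varieties are compared on a common resolution, and NQC means numerically equivalent to a non-negative combination of nef Cartier divisors.

\begin{lem}[= Lemma \ref{lem-rigid}]\label{lem-intro}
Let $W$ be smooth and projective over $Z$. Let $B$ and $H\geq0$ be $\R$-divisors supported on an snc divisor, such that $B+H$ has coefficients at most one and $K_W+B$ is NQC over $Z$. For every DCC set $I\subset[0,1]$ there is $\delta>0$ with the following property. If a pair $(Y,\Gamma)$ with coefficients in $I$ is projective and birational to $W$ over $Z$, and
$$K_W+B\ \leq\ K_Y+\Gamma\ \leq\ K_W+B+\delta H,$$
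then the first inequality is an equality.
\end{lem}

Let us describe how it is used. As in \cite{has}, the argument of special termination leads to a dlt pair $(S,B)$ such that $K_S+B$ is abundant and the MMP stays away from $\rd{B}$. Suppose first that $\rd{B}$ lies in the support of an effective divisor equivalent to $K_S+B$. Subtracting from the boundary a small multiple of a part of that divisor gives an abundant klt pair, which has a log minimal model $Y$. At the corresponding point, \cite{has} starts a second MMP on $Y$ and proves a second special termination. Lemma \ref{lem-intro}, applied on the components of the boundary, shows that there is nothing to run: the unperturbed log canonical divisor is already nef on $Y$. In the remaining case a component of $\rd{B}$ dominates the base of the Iitaka fibration, and we write down the positive part of $K_S+B$ directly. In both cases, Lemma \ref{lem-intro} applied on $S$ itself then stops the original MMP near $S$.

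Besides the second MMP, this removes the following from the proof in \cite{has}:
\begin{itemize}
\item the existence of good minimal models for lc pairs whose lc centers dominate the Iitaka base \cite[Proposition 3.3]{has19};
\item the criterion for log minimal models through Zariski decompositions \cite{bh}, and the passage from log minimal models to termination \cite[Theorem 4.1 (iii)]{bir12};
\item dlt blow-ups, the lifting of MMPs, and the compactification of $Z$;
\item the separate argument for the uniformity of $l$ based on \cite[Lemma 2.27]{has}.
\end{itemize}
We use no result of \cite{has}. Apart from \cite{bchm} and standard tools, we quote three earlier theorems on abundant divisors, stated in Subsection \ref{subsec-abund}. They are the klt case, a property of Iitaka fibrations, and the semi-ampleness of nef and log abundant log canonical divisors. The last one is needed only for the word ``good''.

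Several ideas are borrowed. Theorem \ref{thm-key} is a variant of \cite[Theorem 3.4]{has}, and the plan of reducing to such a statement is Hashizume's. So is the computation in Lemma \ref{lem-compare} (2); see \cite[Lemma 2.18]{has}. The decomposition $G+H$ and the perturbation by $-\epsilon G$ follow \cite{bir12}, \cite{hx13}, \cite{hh} and \cite{has}. Special termination is due to Shokurov (see \cite{fuj07}). A boundary component dominating the base of a fibration is exploited in \cite[Section 5]{hh}. The second half of the proof of Lemma \ref{lem-intro} adapts Birkar's descent of nef divisors \cite{bir21}, which uses lengths of extremal rays as in \cite{bh} and \cite{bz}.

We also mention later work. Liu--Xie \cite{lx} carried Hashizume's method over to generalized pairs by developing the relative Nakayama--Zariski decomposition. Recent preprints of OpenAI (\cite{oai1}, \cite{oai2}) and Hu--Ji--Liu \cite{hjl} treat the existence of minimal models and abundance in general. Together with \cite[Theorem 4.1]{bir12}, \cite[Theorem 1.1]{hjl} implies Theorem \ref{thm-main} and much more, but that route passes through non-vanishing, an extension theorem, and the lc theory of \cite{hh}. Hacon--Wang \cite{hw}, following OpenAI, prove termination with scaling for compact K\"ahler klt pairs with rational boundary. They too show that a very small change of discrepancies is impossible, by means of a uniform bound on Cartier indices along the MMP. Lemma \ref{lem-intro} needs no such bound, because it compares with one fixed nef divisor. None of these works is used below.

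Section \ref{sec2} fixes the notation and lists the results that we quote. Section \ref{sec3} contains the proofs of Lemma \ref{lem-intro} and Theorem \ref{thm-main}.

\section{Preliminaries}\label{sec2}

We fix a normal quasi-projective variety $Z$. Varieties are normal and projective over $Z$, and maps are over $Z$. Unless another base is named, the words nef, ample, pseudo-effective, semi-ample, abundant and MMP, and the symbols $\equiv$ and $\sim_\R$, are relative to $Z$. Divisors have real coefficients, and $|D|_\R=\{M\geq0\mid M\sim_\R D\}$.

\subsection{Divisors and singularities of pairs}\label{subsec-div}

\subsubsection*{Divisors}
We identify an $\R$-Cartier divisor with its pullbacks to all higher birational models. Thus $\R$-Cartier divisors on birational varieties can be added and compared, and $\ord_QD$ is defined for every prime divisor $Q$ on any model. The \emph{trace} $\tr_YD$ is the pushforward of $D$ to $Y$ from a common resolution. We call $D$ \emph{exceptional over} $Y$ if $\tr_YD=0$. The negativity lemma \cite[Lemma 3.39]{km} takes the following form, for an $\R$-Cartier divisor $D$ on $Y$ and an $\R$-Cartier divisor $P$ on a higher model:
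\begin{equation}\tag{N}\label{neg}
\text{if $P$ is nef over $Y$ and $\tr_YP\leq D$, then $P\leq D$.}
\end{equation}

\subsubsection*{Pairs}
A pair $(X,\Delta)$ has $\Delta\geq0$ and $K_X+\Delta$ $\R$-Cartier; for a sub-pair we drop the first condition. Canonical divisors of birational varieties are defined by the same rational form. We write $a(Q,X,\Delta)$ for the \emph{log} discrepancy, so that
$$a(Q,X',\Delta')-a(Q,X,\Delta)=\ord_Q\bigl((K_X+\Delta)-(K_{X'}+\Delta')\bigr).$$

\subsubsection*{Adjunction}
A \emph{stratum} of a dlt pair $(X,\Delta)$ is $X$ or an lc center. A stratum $S$ is normal, and $(K_X+\Delta)|_S=K_S+\Delta_S$ defines a dlt pair. Its lc centers are the strata properly contained in $S$, and their union is $\rd{\Delta_S}$ (\cite[Section 4.2]{kol}). We also use adjunction to the normalization $S$ of a component of $\rd{\Delta}$ when $(X,\Delta)$ is only lc. In both cases, if the coefficients of $\Delta$ lie in a fixed finite set, then those of $\Delta_S$ lie in a fixed DCC subset of $[0,1]$ (\cite[Proposition 3.4.1 and Lemma 4.1]{hmx}).

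Suppose that a birational map identifies $(X,\Delta)$ and $(X',\Delta')$ near the generic points of $S$ and $S'$. Take a common resolution which is an isomorphism there. Then $(K_X+\Delta)-(K_{X'}+\Delta')$ restricts on the strict transform of $S$ to $(K_S+\Delta_S)-(K_{S'}+\Delta_{S'})$. The same holds for sub-pairs. This is what we mean by restricting an inequality to $S$.

\subsubsection*{NQC divisors}
A divisor is \emph{NQC} if it is numerically equivalent to a non-negative combination of nef Cartier divisors. If $(X,\Delta)$ is lc and $K_X+\Delta$ is nef, then $\Delta$ lies in a rational polytope of boundaries with the same two properties (Shokurov; see \cite[Proposition 3.2]{bir11}, \cite[Theorem 4.7.2]{fuj17}). In particular, $K_X+\Delta$ is NQC.

If $g\colon T\to V$ is surjective and $g^*L$ is NQC, then so is $L$. Indeed, the inverse image under $g^*$ of a rational polyhedral cone of nef classes is again such a cone.

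\subsection{Log MMP with scaling}\label{subsec-mmp}

In this subsection $(X,\Delta)$ is a $\Q$-factorial dlt pair, and $A\geq0$ is a divisor such that $(X,\Delta+A)$ is lc and $K_X+\Delta+A$ is nef. If $Y$ is obtained from $X$ by finitely many steps of a $(K_X+\Delta)$-MMP, we write $\Delta_Y$ and $A_Y$ for the birational transforms, and we put $D_Y=K_Y+\Delta_Y$.

\begin{defn}
Let $X=X_0\dashrightarrow X_1\dashrightarrow\cdots$ be a $(K_X+\Delta)$-MMP with scaling of $A$. Put $\lambda_{-1}=1$, and let $\lambda_i$ be the least $\lambda\geq0$ for which $D_{X_i}+\lambda A_{X_i}$ is nef. For $t>0$, a \emph{$t$-model} is a member $X_i$ of some such MMP with $\lambda_i\leq t\leq\lambda_{i-1}$.
\end{defn}

The steps leading to a $t$-model $X_i$ are $(K_X+\Delta+tA)$-non-positive. Hence
\begin{equation}\label{eq-tmodel}
D_{X_i}+tA_{X_i}\ \text{is nef,}\quad\text{and}\quad D_{X_i}+tA_{X_i}\leq D_{X_j}+tA_{X_j}\ \text{ for } j\leq i.
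\end{equation}

\begin{lem}\label{lem-compare}
\begin{enumerate}[(1)]
\item Let $X\dashrightarrow Y$ be a finite sequence of steps of a $(K_X+\Delta)$-MMP. On a common resolution, $D_X-D_Y$ is effective, and its support is the inverse image of the locus in $X$ where the map is not an isomorphism.
\item Let $Y$ be a $t$-model and $Y'$ a $t'$-model, possibly from different MMPs. If $t>t'$, then $D_Y\geq D_{Y'}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) It suffices to treat one step $X\to V\leftarrow Y$ and to add up. The divisor $D_Y-D_X$ is nef and exceptional over $V$. By \cite[Lemma 3.39]{km}, $D_X-D_Y$ is effective and its support is a union of fibers over $V$. Since $-D_X$ and $D_Y$ are ample over $V$, both $X$ and $Y$ are isomorphic to $V$ away from the image of this support. Conversely, $D_X=D_Y$ wherever the map is an isomorphism.

(2) Put $d=D_Y-D_{Y'}$ and $\alpha=A_Y-A_{Y'}$. By \eqref{eq-tmodel}, the trace of the nef divisor $D_Y+tA_Y$ on $Y'$ is at most $\tr_{Y'}(D_X+tA)=D_{Y'}+tA_{Y'}$. So $d+t\alpha\leq0$ by \eqref{neg}. Symmetrically, $d+t'\alpha\geq0$. Therefore $(t-t')d=t(d+t'\alpha)-t'(d+t\alpha)\geq0$.
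\end{proof}

By (1), the strata of $(Y,\Delta_Y)$ are the birational transforms of those strata of $(X,\Delta)$ at whose generic points $X\dashrightarrow Y$ is an isomorphism.

\begin{lem}\label{lem-bchm}
Assume that $A$ is ample. For every $\epsilon>0$ there is an integer $l$ such that, in every $(K_X+\Delta)$-MMP with scaling of $A$, we have $\lambda_i<\epsilon$ whenever $i\geq l$.
\end{lem}

\begin{proof}
By \cite[Theorem E]{bchm}, the pairs $(X,\Delta+tA)$ with $\epsilon\leq t\leq1$ have only finitely many weak lc models in total, say $l$. If $\lambda_i\geq\epsilon$, then $X_0,\dots,X_i$ are among them, and they are distinct by Lemma \ref{lem-compare} (1).
\end{proof}

\subsection{Abundant divisors}\label{subsec-abund}

An $\R$-Cartier divisor $D$ on $X$ is \emph{abundant} if its relative invariant Iitaka dimension $\kappa_\iota(X/Z,D)$ equals its relative numerical dimension $\kappa_\sigma(X/Z,D)$; see \cite[Subsection 2.2]{hh}. If $D$ is abundant and pseudo-effective, then $|D|_\R\neq\emptyset$. A dlt pair $(X,\Delta)$ is \emph{log abundant} if $K_S+\Delta_S$ is abundant for every stratum $S$.

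Neither dimension changes under $\sim_\R$, under birational pullback, or when we add to $D$ an effective divisor exceptional over $X$. For an effective divisor, both depend only on the support (\cite[Remark 2.8]{hh}).

\begin{thm}[\cite{lai}, {\cite[Theorem 4.3]{gl}}]\label{thm-klt}
Let $(W,\Gamma)$ be a klt pair with $K_W+\Gamma$ pseudo-effective and abundant. Then it has a log minimal model. That is, there is a birational contraction $W\dashrightarrow Y$ to a $\Q$-factorial variety such that $K_Y+\Gamma_Y$ is nef and $K_Y+\Gamma_Y\leq K_W+\Gamma$, with strict inequality along every contracted divisor.
\end{thm}

The relative form with real coefficients is recorded in \cite{hh}; it is the case without lc centers of Theorem 1.1 there.

\begin{thm}[{\cite[V, 4.2]{nak}, \cite[Lemma 2.11]{hh}}]\label{thm-fiber}
Let $(S,B)$ be an lc pair with $K_S+B$ abundant, and let $M\in|K_S+B|_\R$. Let $f\colon W\to V$ be the Iitaka fibration of $M$ over $Z$, where $W$ is a resolution of $S$. Then $\kappa_\sigma(\Phi,M|_\Phi)=0$ for a very general fiber $\Phi$ of $f$.
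\end{thm}

Here the cited statement is applied to a very general fiber of the Stein factorization of $S\to Z$.

\begin{thm}[\cite{fuj12}, \cite{fg}, \cite{hx16}]\label{thm-semiample}
If $(X,\Delta)$ is a log abundant $\Q$-factorial dlt pair and $K_X+\Delta$ is nef, then $K_X+\Delta$ is semi-ample.
\end{thm}

\begin{proof}
For rational $\Delta$ this is the known abundance theorem for nef and log abundant pairs. It is \cite[Theorem 4.12]{fg} if $Z$ is projective, and in general it follows by induction on the dimension from \cite[Theorem 2]{hx16} and \cite[Theorem 1.1]{fuj12}.

We recall the usual reduction to that case. Let $\mathcal V$ be the smallest rational affine space of divisors containing $\Delta$. For $\Delta'\in\mathcal V$ near $\Delta$, the pair $(X,\Delta')$ is dlt with the same strata, and $K_X+\Delta'$ is nef by Subsection \ref{subsec-div}. For a stratum $S$, write $K_S+\Delta_S=M+\sum c_jC_j$, where $M\geq0$ and each $C_j$ is a Cartier divisor which is principal or pulled back from $Z$. The solutions $(\Delta',M',(c'_j))$ of this equation with $\Delta'\in\mathcal V$ and $\Supp M'\subset\Supp M$ form a rational affine space. By minimality it maps onto $\mathcal V$. So, for $\Delta'$ near $\Delta$, there is a solution with $M'\geq0$ and $\Supp M'=\Supp M$. Hence $(X,\Delta')$ is log abundant. Finally, $\Delta$ is a convex combination of such rational $\Delta'$.
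\end{proof}

The next lemma is a limit form of a familiar fact on degenerate divisors (cf.~\cite[III, Section 5]{nak}, \cite[Section 2]{gl}).

\begin{lem}\label{lem-degenerate}
Let $f\colon W\to V$ be a contraction of smooth varieties, and let $E\geq0$ be a divisor on $W$ such that
\begin{itemize}
\item $\kappa_\sigma(\Phi,E|_\Phi)=0$ for a very general fiber $\Phi$, and
\item every prime divisor on $V$ is the image of a prime divisor not in $\Supp E$.
\end{itemize}
Let $A$ and $N_i\geq0$ be divisors on $W$, and let $\lambda_i\to0$. Assume that $E+\lambda_iA-N_i\equiv_V\tr_WP_i$ for nef divisors $P_i$ on higher models. Then $\liminf\ord_QN_i\geq\ord_QE$ for every prime divisor $Q$ on $W$.
\end{lem}

\begin{proof}
Write $E-N_i=E_i-N'_i$ with $E_i,N'_i\geq0$ having no common component. Then $0\leq E_i\leq E$, and we have to prove $E_i\to0$. Passing to a subsequence, we may assume $E_i\to E_\infty$, and it suffices to prove $E_\infty=0$.

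We use Nakayama's negative part $N_\sigma$ on a very general $\Phi$. The divisor $(\tr_WP_i)|_\Phi$ is the pushforward of a nef divisor, so $N_\sigma((E+\lambda_iA)|_\Phi)\leq N_i|_\Phi$. On the other hand, $N_\sigma(E|_\Phi)=E|_\Phi$ by \cite[V, 2.7 (8)]{nak}. The coefficients of $N_\sigma$ are lower semicontinuous (\cite[III, 1.7]{nak}), so $E_\infty|_\Phi=0$. Thus $E_\infty$ is vertical. By the second hypothesis it is very exceptional over $V$ in the sense of \cite[Definition 3.1]{bir12}.

Let $Q$ be a component of $E_\infty$. For large $i$ it is not a component of $N'_i$. By \eqref{neg}, the divisor $\tr_WP_i$ is non-negative on all $f$-contracted curves not contained in a certain closed set of codimension two. So $E_i+\lambda_iA\equiv_V\tr_WP_i+N'_i$ is non-negative on the $f$-contracted curves of $Q$ not contained in a certain proper closed subset of $Q$. In the limit, $E_\infty$ is nef on the very general curves of $Q$ over $V$. An effective very exceptional divisor with this property for each component is zero, by Shokurov's negativity lemma \cite[Lemma 3.3]{bir12}.
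\end{proof}

\section{Log MMP with log abundant models}\label{sec3}

We first prove the rigidity lemma, and then deduce the main results from it.

\subsection{Rigidity of nef log canonical divisors}

\begin{lem}\label{lem-rigid}
Let $W$ be smooth. Let $B$ and $H\geq0$ be divisors supported on an snc divisor, such that $B+H$ has coefficients at most one and $L:=K_W+B$ is NQC. Let $I\subset[0,1]$ be a DCC set. Then there is $\delta>0$ such that every pair $(Y,\Gamma)$ birational to $W$, with coefficients in $I$ and with
$$L\leq K_Y+\Gamma\leq L+\delta H,$$
satisfies $K_Y+\Gamma=L$.
\end{lem}

\begin{proof}
We may assume $0\in I$. Put $n=\dim W$ and $a(Q)=a(Q,W,B)$. If $B=\sum b_kB_k$, then
$$a(Q)=a\bigl(Q,W,\textstyle\sum B_k\bigr)+\sum(1-b_k)\ord_QB_k.$$
This is a combination of $1$ and the numbers $1-b_k\geq0$ with non-negative integer coefficients. So the set $\Lambda=\{1-a(Q)\mid a(Q)\leq2\}$ is finite.

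Write $L\equiv\sum r_jL_j$ with $r_j>0$ and $L_j$ nef Cartier, and fix $c\geq1$ with $cr_j>2n$ for all $j$. Using the DCC, choose $0<\delta<1/(c+1)$ such that
$$I\cap(b,b+2\delta]=\emptyset\quad\text{for all } b\in\Lambda.$$
Given $(Y,\Gamma)$, put $E=K_Y+\Gamma-L$ and $e(Q)=\ord_QE$. Since $(W,B+H)$ is sub-lc, we have $\ord_QH\leq a(Q)$. Hence, for all $Q$,
\begin{equation}\label{eq-small}
0\leq e(Q)\leq\delta a(Q)\qquad\text{and}\qquad a(Q,Y,\Gamma)=a(Q)-e(Q).
\end{equation}

\step{1} We show that $E$ is exceptional over $Y$.

Let $Q$ be a prime divisor on $Y$. Then $a(Q,Y,\Gamma)\leq1$, so $a(Q)\leq2$ by \eqref{eq-small}. The coefficient of $Q$ in $\Gamma$ is $b+e(Q)$, where $b=1-a(Q)\in\Lambda$ and $0\leq e(Q)\leq2\delta$. It belongs to $I$, so $e(Q)=0$.

\step{2} We show that $E=0$, by contracting it with an $E$-trivial MMP.

Let $U\to Y$ be a log resolution of $(Y,\Gamma)$ dominating $W$. Let $\Theta$ be the strict transform of $\Gamma$ plus the reduced exceptional divisor. Since $L\equiv_Y-E$, Step 1 gives
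$$K_U+\Theta+cL\equiv_YJ:=\sum_Q\bigl(a(Q)-(c+1)e(Q)\bigr)Q,$$
where $Q$ runs over the exceptional divisors. By \eqref{eq-small}, $J\geq0$ and $\Supp J\supset\Supp E$.

Choose $C\geq0$ on $U$ such that $-C$ is ample over $Y$ and all coefficients of $C$ are smaller than the positive coefficients of $J$. There is a klt boundary $\Theta'\sim_{\R,Y}\Theta-C$. Since $cL-C$ is ample over $Y$, the divisor $\Theta'+cL$ is also equivalent over $Y$ to a klt boundary. By \cite[Corollary 1.4.2]{bchm}, some $(K_U+\Theta'+cL)$-MMP over $Y$ ends with a model $U'$ on which the transform $J'-C'$ of $J-C$ is nef over $Y$. Then $J'\leq C'$ by \eqref{neg}, and so $J'=0$. Thus the MMP contracts every component of $E$.

We claim that throughout this MMP the transform of $(U,\Theta')$ is klt, the transforms of the $L_j$ are Cartier and nef over $Y$, and $L\equiv_Y\sum r_jL_j$. Suppose that this holds before some step. The ray of that step is then $(K+\Theta')$-negative. So it contains a curve $\ell$ with $-(K+\Theta')\cdot\ell\leq2n$ (\cite[Theorem 3.8.1]{bchm}). It follows that $\sum cr_j(L_j\cdot\ell)<2n$, which forces $L_j\cdot\ell=0$ for all $j$. By the contraction theorem \cite[Theorem 3.25]{km}, each $L_j$ is the pullback of a Cartier divisor on the base of the contraction. This proves the claim after the step.

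In particular every step is $L$-trivial, and hence $E$-trivial. So $E$ agrees, on a common resolution, with its transform on $U'$, which is zero.
\end{proof}

\subsection{Proofs of the main results}

The next theorem will be applied to the restriction of an MMP to a stratum.

\begin{thm}\label{thm-key}
Let $(S,B)$ be a dlt pair such that $D:=K_S+B$ is abundant. Let $A\geq0$ be an $\R$-Cartier divisor on $S$ whose support contains no lc center. Let $(S_i,B_i)$ be a sequence of pairs birational to $S$, with coefficients in a fixed DCC subset of $[0,1]$, and put $D_i=K_{S_i}+B_i$. Assume that there are positive numbers $\lambda_i\to0$ and nef divisors $P_i$ on birational models of $S$ such that
\begin{enumerate}[(a)]
\item $D_i\leq P_i\leq D+\lambda_iA$,
\item $P_i=D+\lambda_iA$ over a neighborhood of $\rd{B}$, and
\item $D-D_i$ is exceptional over $S_i$.
\end{enumerate}
Then $D_i$ is independent of $i$ for $i\gg0$.
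\end{thm}

\begin{proof}
By (a), $D$ is pseudo-effective, so $|D|_\R\neq\emptyset$. By (b), the restriction of $D$ to each component of $\rd{B}$ is nef. By adjunction this restriction is NQC.

\step{1} We show that it suffices to find an NQC divisor $P$ on some model of $S$ such that
\begin{equation}\tag{$\star$}\label{star}
P\leq D,\qquad\text{and}\qquad\limsup_{i\to\infty}\ord_QP_i\leq\ord_QP\ \text{ for all } Q.
\end{equation}

Given $P$, take a resolution $W$ of $S$ on which $P$ is defined, with a reduced snc divisor $\Sigma$ containing the supports of $D-K_W$, $D-P$ and $A$. Put $B_P=P-K_W$ and $H=\Sigma-B_P$. Since $P\leq D$ and $(S,B)$ is lc, we have $H\geq0$. Let $\delta$ be given by Lemma \ref{lem-rigid} for $W$, $B_P$ and $H$.

Let $Q\subset W$ be a prime divisor outside $\Supp H$. Either $Q\not\subset\Sigma$, or $Q$ has coefficient one in $B_P$. In the latter case it also has coefficient one in $D-K_W$, so its center is an lc center of $(S,B)$. In both cases $\ord_Q(D-P)=\ord_QA=0$, and (a) gives $\ord_QP_i\leq\ord_QP$. Applying \eqref{star} to the finitely many components of $H$, we get $\tr_WP_i\leq P+\delta H$ for $i\gg0$. Also $\tr_{S_i}P\leq\tr_{S_i}D=D_i$ by (c). Hence \eqref{neg} yields
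$$P\leq D_i\leq P_i\leq P+\delta H\qquad(i\gg0),$$
and $D_i=P$ by Lemma \ref{lem-rigid}.

\step{2} In Steps 2 and 3 we assume that some $M\in|D|_\R$ contains $\rd{B}$ in its support. Here we construct a model $Y$ and estimate its log canonical divisor from both sides.

Let $W\to S$ now be a log resolution of $(S,B+M)$. On $W$ write
$$K_W+\Gamma=D+F,\qquad M=G+H.$$
Here $\Gamma,F\geq0$ have no common component, so $F$ is exceptional over $S$, and $G$ is the part of $M$ supported on $\rd{\Gamma}$. Every component of $\rd{\Gamma}$ maps into $\rd{B}$, so $\Supp G=\rd{\Gamma}$. Fix $t_0>0$ such that $\Gamma+t_0H$ has coefficients at most one.

Let $\epsilon>0$ be small, and put $t=\epsilon/(1-\epsilon)\leq t_0$. The pair $(W,\Gamma-\epsilon G)$ is klt. Its log canonical divisor is equivalent to $(1-\epsilon)G+H+F$, which has the same support as $M+F$ and is therefore abundant. Let $W\dashrightarrow Y=Y_\epsilon$ be a log minimal model (Theorem \ref{thm-klt}). A subscript $Y$ denotes pushforward from $W$, except that we put $D_Y=K_Y+\Gamma_Y$. The divisor $N=(1-\epsilon)G_Y+H_Y+F_Y$ is nef, and
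\begin{equation}\label{eq-N}
0\leq N\leq(1-\epsilon)G+H+F.
\end{equation}
In particular $\tr_SN\leq M$, so $N\leq G+H$ by \eqref{neg}. Since $F$ and $G$ have no common component, these two upper bounds give $\tr_WN\leq(1-\epsilon)G+H$. Using \eqref{neg} again,
$$(1-\epsilon)(G_Y+H_Y+F_Y)\leq N\leq(1-\epsilon)G+H.$$
Now $(G_Y+H_Y+F_Y)-(G+H)=D_Y-D$, because $M-D$ is a combination of principal divisors and divisors pulled back from $Z$. Dividing by $1-\epsilon$, we obtain
\begin{equation}\label{eq-upper}
D_Y\leq D+tH.
\end{equation}
As $D+tH\leq K_W+\Gamma+t_0H$, the pair $(Y,\Gamma_Y)$ is lc.

On the other hand, $P_i\leq K_W+\Gamma+\lambda_iA$ by (a). Taking traces on $Y$ and using \eqref{neg}, we get $P_i\leq D_Y+\lambda_iA_Y$. Thus
\begin{equation}\label{eq-limsup}
\limsup_{i\to\infty}\ord_QP_i\leq\ord_QD_Y\quad\text{for all }Q.
\end{equation}
Together with (b), this gives
\begin{equation}\label{eq-lower}
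\ord_QD\leq\ord_QD_Y\quad\text{if the center of $Q$ on $S$ meets $\rd{B}$.}
\end{equation}

\step{3} We show that $D_Y$ is nef for all small $\epsilon$, and we find $P$.

Let $T$ be a component of $\rd{\Gamma}$, and put $B_T=(\Gamma-F-T)|_T$. Since $T$ maps into a component of $\rd{B}$, the divisor $K_T+B_T\sim_\R D|_T$ is NQC. Thus $T$, $B_T$ and $t_0H|_T$ satisfy the hypotheses of Lemma \ref{lem-rigid}, and they do not depend on $\epsilon$.

Suppose that $T$ is not contracted on $Y$. Let $T'$ be the normalization of its image, and write $D_Y|_{T'}=K_{T'}+\Gamma_{T'}$ by adjunction. The coefficients of $\Gamma_{T'}$ lie in a DCC set independent of $\epsilon$. On a common resolution of $W$ and $Y$, the strict transform of $T$ is not a component of $D_Y-D$. By \eqref{eq-lower}, the components of $D_Y-D$ which meet it have positive coefficients. Restricting $D_Y-D$ to it and using \eqref{eq-upper}, we get
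$$K_T+B_T\leq K_{T'}+\Gamma_{T'}\leq K_T+B_T+tH|_T.$$
There are finitely many $T$. So for small $\epsilon$, Lemma \ref{lem-rigid} gives $K_{T'}+\Gamma_{T'}=K_T+B_T$ for all of them. Hence $D_Y$ is nef on $\Supp G_Y$. If a curve $\ell$ over $Z$ is not contained in $\Supp G_Y$, then $D_Y\cdot\ell\geq(D_Y-\epsilon G_Y)\cdot\ell\geq0$. So $D_Y$ is nef. It is NQC because $(Y,\Gamma_Y)$ is lc.

The second inequality of \eqref{eq-N} is strict along each divisor contracted by $W\dashrightarrow Y_\epsilon$. So such a divisor is a component of $G+H+F$. Hence there is a sequence $\epsilon\to0$ along which the set of contracted divisors is constant. The corresponding $Y_\epsilon$ are isomorphic in codimension one. By \eqref{neg}, the nef divisors $D_{Y_\epsilon}$ are then all equal to one divisor $P$. Letting $\epsilon\to0$ in \eqref{eq-upper} gives $P\leq D$, and \eqref{eq-limsup} is the rest of \eqref{star}.

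\step{4} We find $P$ in the remaining case. Since $|D|_\R$ is convex, there is now a component $R$ of $\rd{B}$ which lies in the support of no member of $|D|_\R$.

Pick $M\in|D|_\R$. By flattening \cite{rg}, its Iitaka fibration over $Z$ is represented by an equidimensional contraction $f_0\colon W_0\to V$, where $V$ is smooth and $W_0\to S$ is birational. Let $L$ be the largest divisor on $V$ with $f_0^*L\leq M$ on $W_0$. Since every vertical prime divisor on $W_0$ maps onto a divisor, $L$ can be chosen one coefficient at a time. Put
$$E=M-f_0^*L\geq0,\qquad P=D-E\sim_\R f_0^*L.$$
By maximality, every prime divisor on $V$ is the image of a prime divisor not in $\Supp E$.

Let $W\to W_0$ be any resolution, and let $f\colon W\to V$ be the induced map. By (a) and Theorem \ref{thm-fiber}, Lemma \ref{lem-degenerate} applies to $N_i=\tr_W(D+\lambda_iA-P_i)$. Since $W$ is arbitrary, we obtain
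\begin{equation}\label{eq-E}
\liminf_{i\to\infty}\ord_Q(D+\lambda_iA-P_i)\geq\ord_QE\quad\text{for all }Q.
\end{equation}
So $P$ satisfies \eqref{star}.

It remains to prove that $L$ is NQC. Choose $W$ so that the strict transform $R_W$ of $R$ is smooth. By \eqref{eq-E} and (b), no component of $E$ meets $R_W$. Hence $(f^*L)|_{R_W}\equiv D|_{R_W}$ is NQC, and it suffices to check that $f(R_W)=V$. By the construction of the Iitaka fibration, $M\sim_\R f^*A_V+M'$ with $A_V$ ample and $M'\geq0$. If $f(R_W)\neq V$, we can take $A_V$ effective and containing $f(R_W)$ in its support. Pushing forward to $S$ then gives a member of $|D|_\R$ containing $R$, a contradiction.
\end{proof}

In the next theorem the log abundant models need not belong to the MMP under consideration. This is the source of the uniform integer $l$.

\begin{thm}\label{thm-termination}
Let $(X,\Delta)$ and $A$ be as in Subsection \ref{subsec-mmp}. Assume that there are log abundant $t$-models for arbitrarily small $t>0$. Then there is no infinite $(K_X+\Delta)$-MMP with scaling of $A$ such that $\lambda_i\to0$.
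\end{thm}

\begin{proof}
Suppose that $X=X_0\dashrightarrow X_1\dashrightarrow\cdots$ is such an MMP. Call a stratum $S$ of $(X,\Delta)$ \emph{persistent} if every $X\dashrightarrow X_i$ is an isomorphism at its generic point. For $i\gg0$, all strata of $X_i$ come from persistent strata. For persistent $S$, let $(S_i,B_i)$ be the dlt pair given by adjunction on its transform in $X_i$, and put $D_i=K_{S_i}+B_i$. The coefficients of the $B_i$ lie in a fixed DCC set, and $D_i\geq D_{i+1}$.

We prove by induction on $\dim S$ that $D_i$ is independent of $i$ for $i\gg0$. For $S=X$ this contradicts Lemma \ref{lem-compare} (1). There is nothing to prove if $S$ is a point.

Fix $S$. By the induction hypothesis, for large $m$ and all $i\geq m$, the effective divisor $D_{X_m}-D_{X_i}$ restricts to zero on every stratum properly contained in $S_m$. So its support misses the strict transforms of these strata. By Lemma \ref{lem-compare} (1),
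\begin{equation}\label{eq-iso}
X_m\dashrightarrow X_i\ \text{ is an isomorphism near }\rd{B_m}\ \text{ for all } i\geq m.
\end{equation}

\step{1} We show that, after increasing $m$, the divisor $D_m-D_i$ is exceptional over $S_i$ for all $i\geq m$.

Let $\mathcal Q$ be the set of prime divisors $Q$ over $S_m$ with $a(Q,S_m,B_m)<1$ whose center is not contained in $\rd{B_m}$. It is finite, because $(S_m,B_m)$ is klt outside $\rd{B_m}$ (\cite[Proposition 2.36]{km}). If a prime divisor $Q$ on $S_i$ has $\ord_Q(D_m-D_i)>0$, then $a(Q,S_m,B_m)<a(Q,S_i,B_i)\leq1$, so $Q\in\mathcal Q$ by \eqref{eq-iso}. If $Q\in\mathcal Q$ is a divisor on infinitely many $S_i$, then its coefficients in those $B_i$ form a non-increasing sequence in a DCC set. So $\ord_QD_i$ is eventually constant. We increase $m$ until these orders have stabilized and the other members of $\mathcal Q$ no longer appear as divisors.

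\step{2} We show that $D_m$ is abundant.

Choose a log abundant $t$-model $Y$ with $t<\lambda_m$, and then $k>m$ with $\lambda_k<t$. By Lemma \ref{lem-compare},
$$D_X\geq D_{X_m}\geq D_Y\geq D_{X_k}.$$
Since $X\dashrightarrow X_k$ is an isomorphism at the generic point of $S$, so is $X\dashrightarrow Y$, by Lemma \ref{lem-compare} (1). Let $S_Y$ be the resulting stratum of $Y$, and let $D'$ be its log canonical divisor given by adjunction. Restriction gives $D_m\geq D'\geq D_k$. By Step 1, both $D_m-D_k$ and $D'-D_k$ are effective and exceptional over $S_k$. So the three divisors have the same $\kappa_\iota$ and the same $\kappa_\sigma$. As $D'$ is abundant, so is $D_m$.

\step{3} We apply Theorem \ref{thm-key} to $(S_m,B_m)$, the divisor $A_{X_m}|_{S_m}$, and
$$P_i=D_i+\lambda_iA_{X_i}|_{S_i}\qquad(i\geq m).$$
Since $(X,\Delta+A)$ is lc, $\Supp A$ contains no stratum. Hence each $A_{X_i}|_{S_i}$ is effective and contains no lc center of $(S_i,B_i)$. The nefness of $P_i$ and condition (a) follow by restricting \eqref{eq-tmodel}. Condition (b) follows from \eqref{eq-iso}, and (c) is Step 1. So $D_i$ is eventually constant, which completes the induction.
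\end{proof}

\begin{thm}\label{thm-dichotomy}
Under the hypotheses of Theorem \ref{thm-main}, one of the following holds.
\begin{enumerate}[(1)]
\item Every $(K_X+\Delta)$-MMP with scaling of $A$ ends with a good minimal model.
\item There is an integer $l$ such that, in every $(K_X+\Delta)$-MMP with scaling of $A$, no $(X_i,\Delta_i)$ with $i\geq l$ is log abundant.
\end{enumerate}
In particular, Theorem \ref{thm-main} holds.
\end{thm}

\begin{proof}
Replacing $A$ by a general member of $|A|_\R$ does not change the MMPs with scaling. So we may assume that we are in the setting of Subsection \ref{subsec-mmp}.

Suppose that for some $\epsilon>0$ no $t$-model with $t<\epsilon$ is log abundant. Take $l$ from Lemma \ref{lem-bchm}. Every $X_i$ with $i\geq l$ is a $t$-model for some $t<\epsilon$, so (2) holds.

Otherwise, Lemma \ref{lem-bchm} and Theorem \ref{thm-termination} show that every MMP with scaling of $A$ terminates. Since $K_X+\Delta$ is pseudo-effective, it ends with a log minimal model $X_m$. This is a $t$-model for all $t\in(0,\lambda_{m-1}]$. Choose a log abundant $t$-model $Y$ with $t<\lambda_{m-1}$. Two applications of Lemma \ref{lem-compare} (2) give $D_{X_m}\geq D_Y\geq D_{X_m}$. By Lemma \ref{lem-compare} (1), the strata of $X_m$ and of $Y$ come from the same strata of $X$. Corresponding strata have equal log canonical divisors, by restriction. So $(X_m,\Delta_m)$ is log abundant, and Theorem \ref{thm-semiample} gives (1).

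Theorem \ref{thm-main} holds with $l=0$ in case (1), and with the given $l$ in case (2).
\end{proof}

\subsection{A corollary}

Theorem \ref{thm-termination} does not require $A$ to be ample, so it also gives the following finiteness statement.

\begin{cor}
Let $(X,\Delta)$ and $A$ be as in Subsection \ref{subsec-mmp}. An infinite $(K_X+\Delta)$-MMP with scaling of $A$ such that $\lambda_i\to0$ has only finitely many log abundant members. If $A$ is ample, the condition on the $\lambda_i$ is automatic.
\end{cor}

\begin{proof}
Each $X_i$ is a $\lambda_i$-model, so Theorem \ref{thm-termination} gives the first assertion. The second is Lemma \ref{lem-bchm}.
\end{proof}

This is the $\Q$-factorial dlt case of \cite[Theorem 3.5]{has}. As explained there, the case of lc pairs follows from it by lifting the MMP to dlt models as in \cite[Remark 2.9]{bir12}.

\end{document}
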